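\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inter}[1]{{#1}^\circ}
\newcommand{\orbit}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Convergence for type K order-preserving maps]{A short proof of convergence for type K order-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a subhomogeneous, type K order-preserving self-map of the interior of a closed cone in a Banach space. Lins proved that if $f$ has a fixed point, then each orbit with compact closure converges to a fixed point. We give a short elementary proof under the same hypotheses. A telescoping sum shows that a point of the orbit closure which is moved least in Thompson's metric is not moved at all. The argument also applies to Krasnoselskii iterates of Thompson metric nonexpansive maps.
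\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space and $C \subset X$ is a \emph{closed cone}, that is, a closed convex set which is invariant under multiplication by nonnegative scalars and satisfies $C \cap (-C) = \{0\}$. We assume that its interior $\inter{C}$ is nonempty. We do not assume that $C$ is normal. The relations $x \le y$ and $x \ll y$ mean $y - x \in C$ and $y - x \in \inter{C}$, respectively. A map $f: \inter{C} \rightarrow \inter{C}$ is called \emph{order-preserving} when $x \le y$ implies $f(x) \le f(y)$, and \emph{subhomogeneous} when $f(tx) \le t f(x)$ for every $x \in \inter{C}$ and $t \ge 1$. For background on these maps, see \cite{LemmensNussbaum}.

Such a map can have both fixed points and orbits that fail to converge, as one sees by swapping the coordinates of $\R^2_{>0}$. On the standard cone in $\R^n$, Jiang \cite{Jiang96} ruled out this behavior with a stronger form of monotonicity called type K. Lins \cite[Theorem 3.2]{Lins22} carried the condition over to closed cones in Banach spaces, and proved that for a subhomogeneous type K map with a fixed point in $\inter{C}$, every orbit with compact closure converges.

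The only earlier proof we know in this generality is that of Lins, who used the same method for Krasnoselskii iterates in \cite[Theorem 3.1]{Lins23}. It rests on the theorem, going back to Freudenthal and Hurewicz \cite{FrHu36}, that a nonexpansive map acts as an invertible isometry on the omega limit set of an orbit with compact closure. One picks two points of this set at maximal distance and a positive linear functional that attains the distance. The perturbed maps $f - \epsilon \id$ are used to show that the functional is constant along each of the two backward orbits, and a recurrence argument then forces the points to coincide.

In section 3 we prove the theorem by minimizing the distance from $z$ to $f(z)$ over the closure of the orbit and adding up finitely many inequalities. We do not need the isometry theorem, backward orbits, linear functionals, perturbed maps, or recurrence. The few facts about Thompson's metric that we use are proved in section 2. In section 4 we apply the same argument to Krasnoselskii iterates.

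The outline of our proof is borrowed from metric fixed point theory. Minimizing the displacement over a compact set is the usual way to prove Edelstein's theorem on contractive maps \cite{Edelstein62}. The idea that an averaged nonexpansive map cannot keep taking steps of the same positive length along a bounded orbit underlies the work of Ishikawa \cite{Ishikawa76}, Edelstein and O'Brien \cite{EdOB78}, and Goebel and Kirk \cite{GoKi83}. The one-line inequality \eqref{eq:key} also occurs, rearranged, in the proof of \cite[Lemma 3.3]{Lins22}. Our contribution is the summation in Lemma \ref{lem:drop}, which makes this outline work on an arbitrary cone with no control over the constants in the type K condition.

\section{Preliminaries}

Positive multiples of interior points of $C$ are interior points, and $\inter{C} + C \subseteq \inter{C}$. Hence any vector $y$ with $y \ge tz$ for some $t > 0$ and $z \in \inter{C}$ lies in $\inter{C}$.

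\emph{Thompson's metric} \cite{Thompson63} is defined for $y, z \in \inter{C}$ by
$$d_T(y,z) := \log \inf \{ \beta \ge 1 : y \le \beta z \text{ and } z \le \beta y \}.$$
The set in this formula is nonempty because $y$ and $z$ are interior points, and it is a closed half-line because $C$ is a closed cone. So for $\beta \ge 1$,
\begin{equation} \label{eq:closed}
d_T(y,z) \le \log \beta \iff y \le \beta z \text{ and } z \le \beta y.
\end{equation}
The metric axioms follow at once. For $\beta > 1$ we also have
\begin{equation} \label{eq:open}
y \ll \beta z \text{ and } z \ll \beta y \implies d_T(y,z) < \log \beta,
\end{equation}
since the relations on the left survive a small decrease in $\beta$.

Suppose that $y_k, y \in \inter{C}$ and $y_k \rightarrow y$ in norm. For each $\beta > 1$, both $\beta y - y_k$ and $\beta y_k - y$ tend to $(\beta - 1) y \in \inter{C}$, so $d_T(y_k,y) \rightarrow 0$ by \eqref{eq:open}. A continuous bijection from a compact space to a metric space is a homeomorphism. Therefore \emph{the norm and $d_T$ give the same topology on every norm compact subset of $\inter{C}$}.

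We write $\orbit(x,f) := \{ f^k(x) : k \ge 0 \}$ for the \emph{orbit} of $x$ under a map $f: \inter{C} \rightarrow \inter{C}$, and we call $f$ \emph{nonexpansive} if $d_T(f(y),f(z)) \le d_T(y,z)$ for all $y, z \in \inter{C}$.

\section{Type K order-preserving maps}

\begin{definition}[{\cite[Definition 3.1]{Lins22}}]
A map $f: \inter{C} \rightarrow \inter{C}$ is \emph{type K order-preserving} if each pair $x \le y$ in $\inter{C}$ satisfies $f(y) - f(x) \ge \epsilon (y - x)$ for some $\epsilon > 0$, which may depend on the pair.
\end{definition}

\begin{theorem}[Lins] \label{thm:main}
Suppose that $C$ is a closed cone in a Banach space, that $\inter{C} \ne \varnothing$, and that $f: \inter{C} \rightarrow \inter{C}$ is a subhomogeneous, type K order-preserving map with a fixed point in $\inter{C}$. If $x \in \inter{C}$ and $\orbit(x,f)$ has compact closure, then $f^k(x)$ converges in norm to a fixed point of $f$ in $\inter{C}$.
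\end{theorem}

Subhomogeneity and the type K condition are used just once. If $\beta \ge 1$ and $y \le \beta z$, they give $\beta f(z) - f(y) \ge f(\beta z) - f(y) \ge \epsilon (\beta z - y)$ for some $\epsilon > 0$. Thus, for all $y, z \in \inter{C}$ and $\beta \ge 1$,
\begin{equation} \label{eq:key}
d_T(y,z) \le \log \beta \implies \beta f(z) - f(y) \ge \epsilon (\beta z - y) \text{ for some } \epsilon > 0.
\end{equation}
Any map satisfying \eqref{eq:key} is nonexpansive. Indeed, when $d_T(y,z) = \log \beta$ we get $f(y) \le \beta f(z)$ from \eqref{eq:closed} and \eqref{eq:key}, and $f(z) \le \beta f(y)$ by symmetry. In particular, the steps along an orbit never get longer. The next lemma shows that along a bounded orbit a nonzero step is eventually followed by a shorter one.

\begin{lemma} \label{lem:drop}
Let $f: \inter{C} \rightarrow \inter{C}$ satisfy \eqref{eq:key}. If $z \in \inter{C}$ is not a fixed point and $\orbit(z,f)$ is $d_T$-bounded, then $d_T(f^n(z),f^{n+1}(z)) < d_T(z,f(z))$ for some $n$.
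\end{lemma}

\begin{proof}
Write $z_k = f^k(z)$ and $d_T(z_0,z_1) = \log \beta$, so that $\beta > 1$. Choose $c \ge 1$ with $c^{-1} z \le z_k \le c z$ for all $k$, and fix an integer $n > c^2/(\beta - 1)$. Since $f$ is nonexpansive, $d_T(z_k,z_{k+1}) \le \log \beta$ for all $k$, so the vectors
$$v_k := \beta z_k - z_{k+1} \quad \text{and} \quad w_k := \beta z_{k+1} - z_k$$
lie in $C$. By \eqref{eq:key}, each $v_k$ is at most a positive multiple of $v_{k+1}$, and each $w_k$ is at most a positive multiple of $w_{k+1}$. Hence there is a constant $L > 0$ such that
\begin{align*}
L v_n &\ge v_0 + \dots + v_{n-1} = (\beta - 1)(z_0 + \dots + z_{n-1}) + z_0 - z_n, \\
L w_n &\ge w_0 + \dots + w_{n-1} = (\beta - 1)(z_1 + \dots + z_n) + z_n - z_0.
\end{align*}
Both right-hand sides are at least $\bigl( n (\beta - 1) c^{-1} - c \bigr) z$, which is a positive multiple of $z$. So $v_n$ and $w_n$ lie in $\inter{C}$, and \eqref{eq:open} gives $d_T(z_n,z_{n+1}) < \log \beta$.
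\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the norm closure of $\orbit(x,f)$, and let $u \in \inter{C}$ be a fixed point. By nonexpansiveness, $y \ge e^{-d_T(x,u)} u$ for every $y \in \orbit(x,f)$, and hence for every $y \in S$. Thus $S$ is a compact subset of $\inter{C}$, and by section 2 the norm and $d_T$ give it the same topology. In particular, $S$ is $d_T$-compact and is the $d_T$-closure of the orbit. As $f$ is $d_T$-continuous, $f(S) \subseteq S$.

Let $z$ minimize the continuous function $y \mapsto d_T(y,f(y))$ on $S$. The orbit of $z$ stays in $S$, so it is $d_T$-bounded and none of its steps is shorter than the first. By Lemma \ref{lem:drop}, $f(z) = z$. The sequence $d_T(f^k(x),z)$ is therefore nonincreasing, and its infimum is zero because $z \in S$. So $f^k(x) \rightarrow z$ in $(S,d_T)$, and hence in norm.
\end{proof}

\begin{remark}
The fixed point $u$ served only to keep $S$ inside $\inter{C}$. Compactness, on the other hand, has to be assumed for the particular orbit in question. Take the cone of nonnegative continuous functions on $[0,1]$ with the supremum norm, put $a(t) = (1+t)/2$, and let $f(x) = ax + 1 - a$. This map is subhomogeneous, is type K order-preserving with $\epsilon = 1/2$, and fixes the constant function $1$. But $f^k(2) = 1 + a^k$ does not converge uniformly.
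\end{remark}

\section{An application}

Condition \eqref{eq:key} also holds for averages of the identity with nonexpansive maps that need not preserve the order. This gives a second convergence theorem of Lins with no further work.

\begin{corollary} \label{cor:Kras}
Let $h: \inter{C} \rightarrow \inter{C}$ be nonexpansive with a fixed point in $\inter{C}$, and let $f = \lambda h + (1 - \lambda) \id$, where $0 < \lambda < 1$. If $x \in \inter{C}$ and $\orbit(x,f)$ has compact closure, then $f^k(x)$ converges in norm to a fixed point of $h$.
\end{corollary}

\begin{proof}
The map $f$ sends $\inter{C}$ into itself and has the same fixed points as $h$. If $d_T(y,z) \le \log \beta$, then $h(y) \le \beta h(z)$, so
$$\beta f(z) - f(y) = \lambda \bigl( \beta h(z) - h(y) \bigr) + (1 - \lambda)(\beta z - y) \ge (1 - \lambda)(\beta z - y).$$
Thus $f$ satisfies \eqref{eq:key}, and the proof of Theorem \ref{thm:main} applies word for word.
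\end{proof}

In \cite[Theorem 3.1]{Lins23} this result is stated for condensing maps on normal cones. Those hypotheses are used there to show that every orbit of $f$ has compact closure, and Corollary \ref{cor:Kras} replaces the rest of that proof.

\end{document}
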